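\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=3cm]{geometry}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Conj}[Thm]{Conjecture}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Ex}[Thm]{Example}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Notation}{Notation}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\kk}{\Bbbk}
\newcommand{\X}{\mathcal{X}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator*{\avg}{avg}

\begin{document}

\title[Heights of K-semistable Fano varieties]
{The sharp height bound for K-semistable Fano varieties away from the maximal degree}
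\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Andreasson and Berman conjectured that projective space has the largest height among K-semistable arithmetic Fano varieties of relative dimension $n$. We prove this whenever the anticanonical degree is at most $(n+1)^n/(Cn^3\log 2n)$, where $C$ is an absolute constant. For arbitrary degree, we prove it up to the factor $Cn^3\log 2n$.
\end{abstract}

\section{Introduction}

By Fujita \cite{Fu1} and Liu \cite{Liu}, a K-semistable Fano variety of dimension $n$ has anticanonical degree at most $(n+1)^n$, the degree of $\mathbb{P}^n$. Andreasson and Berman \cite{AB1} proposed an Arakelov theoretic counterpart, in which the degree is replaced by the height. It is related to the Manin--Peyre conjecture \cite{Be}, and belongs to the small part of K-stability that has been studied over $\Z$ (cf.\ \cite[\S 2]{XZ2}).

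\begin{Notation}[Arithmetic setup]\label{not.ar}
Let $X$ be a $\Q$-Fano variety of dimension $n\ge1$ over a number field $K$. Thus $X$ is projective, geometrically integral and klt, and $-K_X$ is ample. We put
\[
V:=(-K_X)^n,\qquad \Lambda:=\log\bigl((n+1)^n/V\bigr).
\]
A \emph{model} is a normal flat projective scheme $\X$ over $\mathcal{O}_K$ with generic fiber $X$. It is an \emph{arithmetic Fano variety} if $-K_{\X}:=-K_{\X/\mathcal{O}_K}$ is a relatively ample $\Q$-line bundle.

A \emph{metric} $\phi=(\phi_\iota)_{\iota\colon K\to\mathbb{C}}$ is a conjugation invariant family of continuous plurisubharmonic weights on the $-K_{X_\iota}$. A section $s$ of $-mK_X$ has norms $\|s\|_\iota^2=\sup|s|^2e^{-m\phi_\iota}$. We also write $e^{-\phi_\iota}$ for the measure which has this density with respect to Lebesgue measure in local coordinates. We call $\phi$ \emph{volume-normalized} if all these measures have mass one.

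The letters $C,C_0,C_1$ denote positive absolute constants, and $C$ may change from line to line.
\end{Notation}

\begin{Def}
The \emph{height} of a metrized arithmetic Fano variety is the arithmetic intersection number
$h(\X,\phi):=(\overline{-K_\X})^{n+1}/[K:\Q]$.
\end{Def}

The height of $\mathbb{P}^n_\Z$ with the volume-normalized Fubini--Study metric is (see \cite[\S1.1]{AB1})
\begin{equation}\label{hP}
h_n:=\frac12(n+1)^{n+1}\Bigl((n+1)\sum_{k=1}^n\frac1k-n+\log\frac{\pi^n}{n!}\Bigr)\ \ge\ \frac n2(n+1)^{n+1}.
\end{equation}

\begin{Conj}[{\cite[Conjecture 1.1]{AB1}}]\label{AB}
If $\X$ is an arithmetic Fano variety with K-semistable generic fiber and $\phi$ is volume-normalized, then $h(\X,\phi)\le h_n$. Over $\Z$, equality holds only for $\mathbb{P}^n_\Z$ with a K\"ahler--Einstein metric.
\end{Conj}

The closest earlier results are those of Andreasson and Berman. In \cite{AB1} they treat canonical models of toric varieties, in dimension at most six in the $\Q$-factorial case, and in general given a gap for the degree. In \cite{AB2} they treat diagonal hypersurfaces and some logarithmic cases. They also show that the height of each fixed K-semistable $\X$ is bounded as $\phi$ varies. Our result needs no symmetry and allows any singularities and any model.

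\begin{Thm}[Main Theorem, cf.\ Theorem \ref{main}]\label{intro}
There is an absolute constant $C_1$ such that every $(\X,\phi)$ as in Conjecture \ref{AB} satisfies the following.
\begin{enumerate}[(i)]
\item If $V\le (n+1)^n/(C_1n^3\log 2n)$, then $h(\X,\phi)<h_n$. That is, Conjecture \ref{AB} holds for $\X$.
\item In any case, $h(\X,\phi)\le C_1n^3\log(2n)\cdot h_n$.
\end{enumerate}
\end{Thm}

For instance, (i) covers all K-semistable complete intersections of multidegree $(d_i)$ with $\sum(d_i-1)\ge C\log 2n$. We do not settle the conjecture in the remaining range, where $V$ is within the factor $C_1n^3\log 2n$ of its maximum.

Let us outline the proof. The successive minima define a filtration of the anticanonical ring, and the height is proportional to the mean of its concave transform $g$ on an Okounkov body \cite{BC}. A Wronskian of small sections is again fairly small. This bounds the tangent planes of $g$ from above at the vector $\bA$ of log discrepancies of the flag. On the other hand, K-semistability lets us construct a flag for which these tangent planes, near a suitable point, are almost at least the mean of $g$ at $\bA$. In comparing the two bounds we lose only the logarithm of the complexity of the flag. The main work is to bound this complexity, which we do by a vanishing theorem and by counting sections.

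The use of the slope filtration and of its log canonical slope is modelled on the proofs of positivity of the CM line bundle by Codogni--Patakfalvi \cite{CP} and Xu--Zhuang \cite{XZ1}. Refining linear series along a flag to study stability is the method of Abban--Zhuang \cite{AZ}. Our estimate for Wronskians is a higher dimensional form of the classical argument with the Pl\"ucker formulas for associated curves \cite[Chapter 2.4]{GH}.

\section{Preliminaries}

In \S\ref{flag.sec} we review flags and filtrations. The next two subsections prepare the geometric and the arithmetic input for the main theorem.

\subsection{Review of flags and filtrations}\label{flag.sec}

\begin{Notation}[Geometric setup]
We work over $\kk=\overline{\Q}$ and assume that $X$ is K-semistable. Fix a nonzero rational $n$-form $\omega$, and put
\[
R_m:=H^0(X,-mK_X)=\{f\in\kk(X)\mid \dv f\ge m\dv\omega\},\qquad H(m):=\dim R_m .
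\]
We identify a prime divisor $E$ over a variety with its valuation. A space of rational functions is \emph{generically finite} if the rational map it defines is so. Let $k_0$ be the least positive integer for which $R_{k_0}$ is generically finite.
\end{Notation}

Let $A_X(E)$, $S(E)$ and $T(E)$ be the log discrepancy and the expected and maximal vanishing orders of $-K_X$. By \cite{Fu2,Li,BJ},
\begin{equation}\label{Kss}
T(E)/(n+1)\le S(E)\le A_X(E).
\end{equation}
In particular $T\le n(n+1)$ for the blow up of a smooth point. By \cite{AI}, the volume is at most $n!$ times the product of $n$ successive minima, of which the largest is this $T$ and the smallest is the Seshadri constant $\epsilon_0$, both at a very general point. Hence $V\le n!\,\epsilon_0(n(n+1))^{n-1}$. If $k\epsilon_0>n+1$, then $K_X+k(-K_X)$ separates $1$-jets at a general point by Kawamata--Viehweg vanishing (cf.\ \cite[Theorem 5.1.17]{La}). Therefore
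\begin{equation}\label{k0}
\log k_0\le \Lambda+Cn\log 2n .
\end{equation}

\subsubsection{Flags}
A \emph{flag} $\nu$ of length $r$ is a sequence $X=Z_0,Z_1,\dots,Z_r=Z$, where $Z_i$ is a smooth prime divisor on a smooth projective birational model of $Z_{i-1}$, with a chosen uniformizer. It is \emph{full} if $r=n$. Each $f\in\kk(X)^\times$ has a leading term $\bar fz^{y}$, with $\bar f\in\kk(Z)$ and \emph{weight} $y\in\Z^r$. By taking iterated residues, $\omega$ has a leading term
\[
\omega^\nu=z^{\bA}\,\omega_Z\wedge d\log z_1\wedge\dots\wedge d\log z_r,\qquad \bA\in\Z^r.
\]
The leading terms of $R_m$ span a space $R^\nu_m=\bigoplus_yR^\nu_{m,y}\subset\kk(Z)(z)$ of dimension $H(m)$. Elements of $R^\nu_{m,y}$ are called \emph{homogeneous}. Let $\Delta_\nu$ be the closure of the set of $y/m$ with $R^\nu_{m,y}\ne0$. For a full flag this is the Okounkov body, of volume $V/n!$ \cite{LM,KK}. In general it is a projection of such a body. We write $(\nu,E)$ for the extension of $\nu$ by a prime divisor $E$ over $Z$, and keep the same name for an element and its leading term.

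A \emph{$\Q$-element} is a formal product of nonnegative rational powers of nonzero elements of the $R^\nu_m$. It is homogeneous if its factors are. The degree, the weight and the valuations $E$ over $Z$ extend linearly to homogeneous $\Q$-elements. For such $P,D$, the form $\Theta=\omega_ZP/D$ has log discrepancies
\[
A_\Theta(E):=1+\operatorname{ord}_E\omega_Z+E(P)-E(D).
\]
We call $\Theta$ \emph{klt} (resp.\ \emph{lc}) if they are all positive (resp.\ nonnegative).

We also allow \emph{systems} $\fq=W^c$ as factors, where $0\neq W\subset R^\nu_{m,y}$ is a subspace and $E(\fq):=c\min_WE$. A \emph{member} of $\fq$ is $s^{c/k}$ with $0\ne s\in W^k$. By Bertini's theorem, passing to a general member with $k\gg0$ preserves the klt and lc properties and the set of divisors of log discrepancy zero.

\subsubsection{Depth}
A point $p$ of a convex body $\Delta$ has \emph{depth} at least $\eta$ if $\ell(p)\ge\eta\max_\Delta\ell$ for every nonnegative affine, or equivalently concave, function $\ell$ on $\Delta$. In this case $p+\eta(\Delta-\Delta)\subset\Delta$, and $p\in\eta y+(1-\eta)\Delta$ for every $y\in\Delta$. We use two more properties.
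\begin{enumerate}
\item[(D1)] If $\Delta$ is a projection of a $d$-dimensional body $\Delta'$, then the preimage of a closed half-space containing $p$ has volume at least $\eta^d\vol\Delta'$ in $\Delta'$.
\item[(D2)] If $\Delta$ is a projection of $\Delta'$, then a point of depth at least $\eta'$ in the fiber over $p$ has depth at least $\eta\eta'$ in $\Delta'$.
\end{enumerate}
For (D1), the preimage contains a homothetic copy of $\Delta'$ of ratio $\eta$. For (D2), the fiberwise maximum of $\ell$ is concave on $\Delta$.

\subsubsection{Filtrations}
A \emph{filtration} is a real function $F$ on the sets $R_m\setminus\{0\}$ whose superlevel sets, with $0$ added, are subspaces, and which satisfies $F(ss')\ge F(s)+F(s')$ and $|F|=O(m)$. It induces a function on homogeneous elements of $R^\nu$ by maximizing over lifts. For a $\Q$-element $s^c$ we put $F(s^c):=c\lim_kF(s^k)/k$.

For a rational point $a\in\Int\Delta_\nu$, the \emph{slice} $\cS_a$ is the set of homogeneous $\Q$-elements of degree $1$ and weight $a$. We put $t(a):=\sup_{\cS_a}F$, which is concave in $a$. For a full flag, $t$ extends to the \emph{concave transform} $g$ on $\Int\Delta_\nu$. The mean $\mathbf{S}(F)$ of $g$ is the limit of the mean jumping number of $F$ on $R_m$ divided by $m$ \cite{BC}. Moreover, for sufficiently divisible $k\to\infty$, each lattice point $y$ is the weight of some $s\in R_k$ with
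\begin{equation}\label{approx}
F(s)\ge k\,g(y/k)-o(k),
\end{equation}
uniformly for $y/k$ in a compact subset of $\Int\Delta_\nu$. This follows from the approximation theorem for semigroups \cite{KK}, applied to finitely many superlevel algebras of $F$.

Let $U$ be the graded linear series $(R^\nu_{m,ma})_m$ on $Z$, and let $U^\lambda$ be the subseries defined by $F\ge\lambda m$. For $\lambda<t(a)$ and any finite dimensional $W\subset\kk(Z)$, the series $U^\lambda$ contains $sW$ for some $s\ne0$. Indeed, we clear denominators, correct the weight using $a\in\Int\Delta_\nu$, and multiply by a high power of some $Q\in\cS_a$ with $F(Q)>\lambda$. We put
\[
\lambda(a):=\sup\{\lambda\mid\vol U^\lambda=\vol U\},\qquad \beta(a):=t(a)-\lambda(a).
\]
For $E$ over $Z$, we write the fiber of $\Delta_{(\nu,E)}$ over $a$ as $I_E=[b(E),b(E)+T(E)]$. For $Q\in\cS_a$ and $\lambda<t(a)$, let
\[
E^\circ(Q):=E(Q)-b(E),\qquad e_\lambda(E):=\inf\{E^\circ(Q)\mid Q\in\cS_a,\ F(Q)\ge\lambda\}.
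\]

\begin{Lem}\label{slice}
Assume $\dim Z>0$.
\begin{enumerate}[(i)]
\item For rational $x\in\Int I_E$, the number $t(a,x)$ is the supremum of $F(Q)$ over $Q\in\cS_a$ with $E(Q)=x$. Moreover $\lambda(a)\le\lambda(a,x)\le t(a,x)\le t(a)$.
\item For $\lambda<t(a)$ and $\epsilon>0$, some $\fq=(U^\lambda_m)^{1/m}$ satisfies $e_\lambda(E)\le E^\circ(\fq)\le e_\lambda(E)+\epsilon T(E)$ for all $E$.
\item If $\lambda(a)<\lambda<t(a)$, then $e_\lambda(E)>0$ for some $E$.
\end{enumerate}
\end{Lem}

\begin{proof}
The first assertion of (i) follows from the definitions. Extend $\nu$ to a full flag. By the description of interior slices in \cite[\S4]{LM}, the Okounkov body of $U^\lambda$ is the closure of $\{g>\lambda\}$ in the fiber over $a$. So $\lambda(a)$ and $t(a)$ are the infimum and the supremum of $g$ on the interior of this fiber. This gives (i).

Put $d=\dim Z$. By Fujita approximation \cite{LM,KK}, some $U^\lambda_m$ generates a series of volume greater than $(1-\epsilon^d)\vol U^\lambda$. Then (ii) follows from (D1), applied to a flag on $Z$ starting with $E$.

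For (iii), the moving parts of $U^\lambda_{m!}$ and of $U_{m!}$, divided by $m!$, are two increasing sequences of nef Cartier b-divisors. Their top self-intersections tend to $\vol U^\lambda$ and $\vol U$. If $e_\lambda\equiv0$, the two sequences have the same limit. The intersection product of nef b-divisor classes is continuous along increasing sequences \cite{DF}. So the two volumes would agree, contrary to $\lambda>\lambda(a)$.
\end{proof}

The following is the usual tie-breaking argument.

\begin{Lem}\label{tie}
Let $\Theta$ be klt. Let $\Xi$ be a quotient of products of systems, whose denominator contains a positive power of a system $\fq$ of degree $1$ and weight $a$. Suppose that $\Theta\Xi$ is not lc. Then for every small rational $\theta>0$ there is $Y\in\cS_a$ with the following property. After replacing $\fq$ by $\fq^{1-\theta}Y^\theta$, there is a rational $s\in(0,1)$ such that $\Theta\Xi^s$ is lc and exactly one prime divisor has log discrepancy zero.
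\end{Lem}

\begin{proof}
The series $U$ contains $s_0H^0(Z,L)$ for a sufficiently ample $L$ and some $s_0\neq0$. Take a log resolution $\pi$ of $\Theta$, $\Xi$ and $s_0$, with boundary components $G_j$. The divisor $\pi^*L-\sum c_jG_j$ is ample for $(c_j)$ in a nonempty open set of positive vectors. Its general $\Q$-members give elements $Y\in\cS_a$ whose orders along the $G_j$ vary independently. For general $(c_j)$, only one $G_j$ computes the log canonical threshold.
\end{proof}

\subsection{Adjoint sections and effective approximation}\label{adj.sec}

Consider a graded algebra $R$ of finite dimensional spaces of rational functions on a variety, whose ratios generate the function field, together with a rational top form $\omega$. We call $(R,\omega)$ \emph{saturated} if $f\in R_m$ whenever $f\omega/Q$ is klt for some $\Q$-element $Q$ of degree $m+1$. The anticanonical ring is saturated, since the klt condition gives $\operatorname{ord}_Gf-m\operatorname{ord}_G\omega>-1$ for every prime divisor $G\subset X$.

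\begin{Lem}\label{sat}
Let $(R,\omega)$ be saturated and let $\nu$ be a flag.
\begin{enumerate}[(i)]
\item Let $f\in\kk(Z)$ and $y\in\Z^r$ with $y+\bA\in(m+1)\Int\Delta_\nu$. Suppose that $f\omega_Z/Q$ is klt for a homogeneous $\Q$-element $Q$ of degree $m+1$ and weight $y+\bA$. Then $fz^y\in R^\nu_m$.
\item The pair $(R^\nu,\omega^\nu)$ is saturated in the field $\kk(Z)(z)$.
\end{enumerate}
\end{Lem}

\begin{proof}
(i) For $r=0$ this is the definition. Assume it for $\nu$, and take data $f$, $(y,j)$, $Q$ for the flag $(\nu,E)$. Put $c=j+1+\operatorname{ord}_E\omega_Z$. For $N$ large and divisible let
\[
W=R^\nu_{N(m+1),N(y+\bA)},\qquad W'=\{s\in W\mid E(s)\ge Nc\}.
\]
The space $W'$ contains a lift of $Q^N$. Since the weight is interior, $W'$ is generically finite on $Z$ and $E(W)<Nc$. Pass to a log resolution of $W$, $W'$, $\omega_Z$ and $E$. Put $M=-\frac1N\min_{s\in W'}\dv s$. This divisor is nef and big, and its coefficient along $E$ is the integer $-c$. By Kawamata--Viehweg vanishing, the map
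\[
H^0(K_Z+E+\lceil M\rceil)\to H^0(K_E+\lceil M\rceil|_E)
\]
is surjective. Restricting by means of the uniformizer, we have $M|_E\ge-\dv Q$. Thus the klt condition puts $f\omega_E$ in the target. A lift $\tilde f\omega_Z$ has $\tilde f$ with leading term $fz_{r+1}^j$. Since $E(W)<Nc$, the form $\tilde f\omega_Z/W^{1/N}$ is klt. The induction hypothesis now applies to $\tilde f$.

(ii) For fixed $l$, the functions $f$ for which $f\omega^\nu/(R^\nu_l)^{(m+1)/l}$ is klt form, with $0$, a torus invariant space of Laurent polynomials in $z$. So we may assume $f=\bar fz^y$. Testing the invariant valuations gives, for all $\xi\in\Q^r$ and all $E$ over $Z$,
\[
A_{\bar f\omega_Z}(E)+\xi\cdot(y+\bA)>\frac{m+1}{l}\min_{y'}\bigl(E(R^\nu_{l,y'})+\xi\cdot y'\bigr).
\]
For $\xi\ne0$ the same holds with the terms involving $E$ omitted. The latter says that $y+\bA$ is interior. By linear programming duality, the former says that $\bar f\omega_Z/\fq$ is klt, where $\fq$ is the system of degree $m+1$ and weight $y+\bA$ spanned by sufficiently divisible monomials in $R^\nu_l$. We conclude by (i).
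\end{proof}

\begin{Lem}\label{hilb}
For $m\ge(n+1)k_0$,
\[
\frac{V}{n!}\bigl(m-(n+1)k_0\bigr)^n\le H(m)\le\frac{V}{n!}(m+nk_0)^n .
\]
\end{Lem}

\begin{proof}
Take the full flag at a general point given by local coordinates that are ratios of elements of $R_{k_0}$. Then $\bA=(1,\dots,1)$, and $k_0\Delta_\nu$ contains the standard simplex. The unit cubes based at the weights of $R_m$ lie in $(m+nk_0)\Delta_\nu$, which gives the upper bound. If $x\in(m-(n+1)k_0)\Delta_\nu$, then $\lfloor x\rfloor+\bA\in x+(0,1]^n$ lies in $(m+1)\Int\Delta_\nu$. So $\lfloor x\rfloor$ is a weight of $R_m$ by Lemma \ref{sat}(i), which gives the lower bound.
\end{proof}

A \emph{monomial of level $m$} is a product of nonnegative rational powers of homogeneous elements of $R^\nu_m$. It remains one after extending the flag or replacing $m$ by a multiple.

\begin{Lem}\label{fujita}
Suppose that $R^\nu_{m'}$ is generically finite, with $m'\ge k_0$. Let $a$ have depth at least $\eta$, and let $0<\epsilon\le1/2$. Let $m$ be a multiple of $m'$ with $3n^2m'/m<(\eta\epsilon/2)^n$. Then there is a system $\fp$ of degree $1$ and weight $a$, spanned by monomials of level $m$, such that $E^\circ(\fp)\le\epsilon T(E)$ for all $E$ over $Z$.
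\end{Lem}

\begin{proof}
Let $R'$ be the algebra generated by $R^\nu_m$. On a model of $\kk(Z)(z)$, take a full flag at a general point using coordinates from $R^\nu_{m'}$. The convex hull $\Pi$ of the weights of $R^\nu_m$ contains $m/m'$ times the standard simplex. As above, $H(m)\le(1+nm'/m)^n\vol\Pi$. By Lemma \ref{hilb},
\[
\liminf_{k}\frac{\dim R'_{km}}{H(km)}\ge\Bigl(\frac{m-(n+1)k_0}{m+nm'}\Bigr)^n\ge1-\frac{3n^2m'}{m}>1-(\eta\epsilon/2)^n .
\]
By (D1), for any $E$, the body of $R'$ for the flag $(\nu,E)$ contains in its interior every point of $\Delta_{(\nu,E)}$ of depth at least $\eta\epsilon/2$. By (D2), these points include $(a,x)$ when $\epsilon/2\le(x-b(E))/T(E)\le\epsilon$. The algebra $\bigoplus_kR'_{k,ka}$ is finitely generated, so we may take $\fp=(R'_{N,Na})^{1/N}$ for one sufficiently divisible $N$.
\end{proof}

\subsection{Wronskians and the arithmetic filtration}\label{wr.sec}

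Let $\X$ be any model and $\phi$ a metric. Let $\{F_\phi\ge\lambda\}\subset R_m$ be the span of the sections $s\in H^0(\X,-mK_\X)$ with $\avg_\iota\log\|s\|_\iota\le-\lambda$. By Dirichlet's unit theorem, this differs by a bounded amount from the filtration by successive minima. We put
\[
\mathcal{D}(\X,\phi):=\mathbf{S}(F_\phi)+\frac12\avg_\iota\log\int e^{-\phi_\iota}.
\]
This is unchanged by adding constants to the $\phi_\iota$. Up to sign and normalization, it is the arithmetic Ding functional of \cite{AB1}. Since $X$ is K-semistable, it is bounded above as $\phi$ varies \cite[\S2]{AB1}; this property does not depend on the model. For an arithmetic Fano variety with volume-normalized $\phi$, the arithmetic Hilbert--Samuel theorem \cite{Zh} and Minkowski's second theorem give (cf.\ \cite{BC})
\begin{equation}\label{HS}
h(\X,\phi)=(n+1)V\cdot\mathcal{D}(\X,\phi).
\end{equation}

For $q\ge1$ put $N=\binom{q+n}{n}$ and $M=Nq/(n+1)\in\Z$. The \emph{Wronskian} of $f_1,\dots,f_N\in R_k$ is
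\[
W=\det\Bigl(\frac{\partial_u^\alpha f_i}{\alpha!}\Bigr)_{|\alpha|\le q,\ i\le N}\cdot\Bigl(\frac{du_1\wedge\dots\wedge du_n}{\omega}\Bigr)^M .
\]
It is the exterior product of the $q$-jets on the smooth locus. Hence it is independent of the coordinates $u$ and belongs to $R_{kN-M}$.

\begin{Lem}\label{pluecker}
Over $\mathbb{C}$, give $R_k$ a Hermitian norm, and suppose that it generates $q$-jets at a general point. For $j\le q$, let $D_j$ be the sum of the squared absolute values of the maximal minors of the matrix $(\partial^\alpha s_i/\alpha!)_{|\alpha|\le j}$, where $(s_i)$ is an orthonormal basis written in local coordinates. Then
\[
\int_X(D_q/D_0^N)^{1/M}\le\frac{V}{n!}\Bigl(\frac{\pi e^2nk}{q}\Bigr)^n .
\]
\end{Lem}

\begin{proof}
Put $N_j=\binom{j+n}{n}$, $n_j=N_j-N_{j-1}$ and $\gamma_j=(D_j/D_{j-1})^{1/n_j}$, where $N_{-1}=0$ and $D_{-1}=1$. We work on the smooth open set where $q$-jets are generated. Let $O_j$ be the span of the derivatives of order at most $j$ of the vector $(s_i)$. We identify $O_j/O_{j-1}$ with the forms of degree $j$ in variables $\xi_i=\partial_i$.

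Fix $j<q$. By the curvature formula for a subbundle, the complex Hessian $\vartheta_j$ of $\log D_j$ is the Gram matrix of the multiplication maps $\xi_i\colon O_j/O_{j-1}\to O_{j+1}/O_j$ for the Hilbert--Schmidt product. At a given point, we make $\vartheta_j$ scalar by a linear change of coordinates of determinant one. This does not change the $\gamma$'s. Orthogonalize the monomials $\xi^\alpha$ in lexicographic order, and call the resulting lengths $\alpha!\,l_\alpha$. Then $\gamma_j$ is the geometric mean of the $l_\alpha^2$ with $|\alpha|=j$. Multiplication by $\xi_i$ respects the order, so
\[
n(\det\vartheta_j)^{1/n}\ge\sum_{|\alpha|=j}\sum_{i=1}^n(\alpha_i+1)^2\frac{l^2_{\alpha+e_i}}{l^2_\alpha}\ge(j+n)N_j\frac{\gamma_{j+1}}{\gamma_j}.
\]
The last step is the inequality of arithmetic and geometric means with weights $(\alpha_i+1)/((j+n)n_j)$. Indeed, each $\alpha$ has total weight $1/n_j$, and each exponent of degree $j+1$ has total weight $1/n_{j+1}$. The weighted geometric mean of the $\alpha_i+1$ is at least $(j+n)/n$ by convexity of $x\log x$, and $N_j=n_j(j+n)/n$.

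Now $D_j$ is a sum of squares of sections of $-lK_X$ with $l\le kN_j$. Hence $\int\det\vartheta_j\le\pi^n(kN_j)^nV/n!$, and so
\[
\int(\gamma_{j+1}/\gamma_j)^n\le\frac{V}{n!}\Bigl(\frac{\pi nk}{j+1}\Bigr)^n .
\]
We have $(D_q/D_0^N)^{1/M}=\prod_{j<q}(\gamma_{j+1}/\gamma_j)^{nw_j}$, where the numbers $w_j=(N-N_j)/(nM)\le2/q$ have sum one. The lemma follows from H\"older's inequality and $\sum_{j<q}\log\frac{q}{j+1}\le q$.
\end{proof}

We put $c_\epsilon:=2(V/n!)(\pi e^2/\epsilon)^n$. The next proposition contains all the arithmetic that we need.

\begin{Prop}\label{closure}
There is a filtration $F$ with $\mathbf{S}(F)\ge\mathcal{D}(\X,\phi)$ and the following property. Take a full flag, with body $\Delta$, vector $\bA$ and concave transform $g$. Let $\Sigma$ be $(n+1)$ times an $n$-dimensional lattice simplex, translated to have barycenter $0$. Let $0<\epsilon\le1/((n+1)k_0)$ be rational and let $0<\tau\le1/2$. Then there is a concave function $g^+\ge g$ on $\Int\Delta$ with $\avg_\Delta(g^+-g)\le2\tau$ such that
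\begin{equation}\label{Wineq}
(1-\epsilon)\,g^+\Bigl(\frac{y-\epsilon\bA}{1-\epsilon}\Bigr)\ge\avg_{y+\epsilon\Sigma}g-\frac\epsilon2\log\frac{c_\epsilon}{\tau}
\end{equation}
whenever $y+\epsilon\Sigma$ and $(y-\epsilon\bA)/(1-\epsilon)$ lie in $\Int\Delta$.
\end{Prop}

\begin{proof}
By the reduced fiber theorem \cite{BLR}, after a finite extension of $K$ and normalization, $\X$ is smooth over $\mathcal{O}_K$ at the generic points of all fibers. Since the conductor is effective, integral anticanonical sections pull back to integral ones, so $\mathcal{D}$ does not decrease. We may thus assume this smoothness. Then Wronskians of integral sections are integral in codimension one, hence integral.

We first improve the metric, as in Ekeland's variational principle \cite{Ek}. Let $\phi_0$ be the volume normalization of $\phi$. Put $\Omega(\psi)=\mathbf{S}(F_\psi)+\avg_\iota\log\int e^{-\psi_\iota}$. For $\psi\ge\phi_0$ we have $\Omega(\psi)\le\mathcal{D}(\X,\psi)$, which is bounded above. Choose $\phi_{j+1}\ge\phi_j$ with $\Omega(\phi_{j+1})\ge\Omega(\phi_j)$ and
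\[
\Omega(\phi_{j+1})\ge\sup_{\psi\ge\phi_j}\Omega(\psi)-2^{-j}.
\]
The filtrations $F_{\phi_j}$ increase, and $\mathbf{S}=2\mathcal{D}-\Omega$ stays bounded. By concavity their concave transforms are uniformly bounded, so they converge to a filtration. The numbers $\avg_\iota\log\int e^{-\phi_{j,\iota}}$ also converge. Thus the filtrations $F_j$ of the volume normalizations $\tilde\phi_j$ converge to a filtration $F$, and their concave transforms $g_j$ converge locally uniformly to $g$. Moreover
\[
\mathbf{S}(F)=\lim_j\mathcal{D}(\X,\phi_j)\ge\Omega(\phi_0)=\mathcal{D}(\X,\phi).
\]

Fix $j\ge1$. Take $k$ large and divisible, and put $q=(n+1)\epsilon k$, so that $M=\epsilon kN$. As $q\le k/k_0$, the space $R_k$ generates $q$-jets at a general point. At each $\iota$, take the Hermitian norm given by John's ellipsoid, which is at most the sup norm of $\tilde\phi_j$ and at least $H(k)^{-1/2}$ times it. Then $D_0\le H(k)^2e^{k\tilde\phi_j}$. By Lemma \ref{pluecker}, for $k$ large the weight $\psi=(\log D_q)/(kN-M)$ on $-K_X$ satisfies
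\[
\int\exp\Bigl(\frac{1-\epsilon}{\epsilon}(\psi-\tilde\phi_j)\Bigr)e^{-\tilde\phi_j}\le c_\epsilon .
\]
Consider the metric
\[
\phi^+=\max\Bigl\{\tilde\phi_j,\ \psi-\frac{\epsilon}{1-\epsilon}\log\frac{c_\epsilon}\tau\Bigr\}.
\]
Markov's inequality gives $\int e^{-\phi^+_\iota}\ge1-\tau$. By the choice of $\phi_j$, the filtration $F^+=F_{\phi^+}\ge F_j$ has $\mathbf{S}(F^+)\le\mathbf{S}(F_j)+2\tau+2^{1-j}$. Pointwise we have $|W(s_1,\dots,s_N)|^2\le D_q\prod\|s_i\|^2$. Together with integrality and multilinearity, this gives
\begin{equation}\label{FW}
F^+(W(s_1,\dots,s_N))\ge\sum_iF_j(s_i)-\frac M2\log\frac{c_\epsilon}{\tau}.
\end{equation}

Let $v_0,\dots,v_n$ be the vertices of the lattice simplex. Consider the $N$ lattice points $y_\alpha=y_0+\sum\alpha_i(v_i-v_0)$ with $|\alpha|\le q$, where $y_0$ is chosen so that the $y_\alpha/k$ equidistribute in $y+\epsilon\Sigma$. Choose sections of these weights satisfying \eqref{approx} for $F_j$. We compute $W$ in coordinates $u_i$ with leading terms $z_i$. The derivations $u_i\partial/\partial u_i$ do not lower weights, and they act on leading terms as $z_i\partial/\partial z_i$. No nonzero polynomial of degree at most $q$ vanishes at all the $y_\alpha$. Hence $W\ne0$, and its weight is $\sum y_\alpha-M\bA$.

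Divide \eqref{FW} by $kN$. Let $k\to\infty$ and then $j\to\infty$, along subsequences on which the concave transforms of $F^+$ converge. These transforms are uniformly bounded and do not depend on $y$, so their limit $g^+$ is as required.
\end{proof}

\section{The main theorem and its proof}

\begin{Thm}[Main theorem]\label{main}
There is an absolute constant $C_0$ such that, for every K-semistable $\Q$-Fano variety $X$ over a number field, every model $\X$ and every metric $\phi$,
\[
\mathcal{D}(\X,\phi)\le C_0\,n\,(n^3\log 2n+\Lambda).
\]
\end{Thm}

By \eqref{hP} and \eqref{HS}, this gives $h(\X,\phi)/h_n\le2C_0e^{-\Lambda}(n^3\log2n+\Lambda)$ in the setting of Conjecture \ref{AB}. Since $\Lambda\ge0$, Theorem \ref{intro} follows.

\begin{Ex}
Conjecture \ref{AB} holds for all arithmetic Fano models of the following K-semistable varieties.
\begin{enumerate}[(i)]
\item Complete intersections in projective space with $j:=\sum(d_i-1)\ge C\log2n$. Indeed, $V=(n+1-j)^n\prod d_i$, so $e^{-\Lambda}\le2^je^{1-j}$.
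\item Varieties with a point of normalized volume at most $n^n/(C_1n^3\log2n)$. Indeed, $V$ is at most $(1+1/n)^n$ times that volume \cite{Liu}. This includes those with a quotient singularity of order at least $C_1n^3\log 2n$.
\end{enumerate}
\end{Ex}

From now on, $F$ is the filtration of Proposition \ref{closure}. We build a flag one divisor at a time, carrying the following information.

\begin{Def}\label{datum}
Let $m$ be a multiple of $k_0$ and let $0<\eta\le1\le\rho$. A \emph{datum} of length $r$ with parameters $(m,\eta,\rho)$ consists of a flag $\nu$ of length $r$, a rational point $a\in\Delta_\nu$ of depth at least $\eta$, and homogeneous $\Q$-elements $P,D$ of degrees $\kappa,\kappa+1$, such that:
\begin{enumerate}[(a)]
\item $\wt P=\kappa a$ and $\wt D=\kappa a+\bA$;
\item $\Theta=\omega_ZP/D$ is klt;
\item $\kappa\le m$ and $\kappa\beta(a)\le\rho$;
\item $P/D=P_0/D_0$, where $P_0$ is a monomial of level $m$ and degree at most $m$, and $D_0$ is a homogeneous $\Q$-element with $\wt D_0/\deg D_0\in\Int\Delta_\nu$.
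\end{enumerate}
Its \emph{value} is $\Psi:=F(D)-\kappa\,t(a)$.
\end{Def}

The construction starts at the log canonical slope $\mu$ of \cite{XZ1}.

\begin{Lem}\label{start}
There are $\mu\ge\mathbf{S}(F)$ and a datum of length $0$ or $1$, with parameters $(k_0,1/3,1)$ and value at least $\mu-1$, with the following property. For every full flag extending its flag, $g$ has an affine majorant of mean at most $\mu+1$.
\end{Lem}

\begin{proof}
We use the slice of the flag of length $0$, and write $t$ for the supremum of $F$ on it. Let $\mathfrak{h}=R_l^{1/l}$, where $-lK_X$ is base point free. The form $\omega/\mathfrak{h}$ has log discrepancies $A_X$. By \eqref{Kss}, the function $u(\lambda)=\sup_Ee_\lambda(E)/A_X(E)$ is finite on $(-\infty,t)$. It is convex and nondecreasing.

The barycenter of an Okounkov body for a flag starting with $E$ has first coordinate $b(E)+S(E)$. So Jensen's inequality gives $e_\lambda(E)\le S(E)\le A_X(E)$ for $\lambda<\mathbf{S}(F)$. Thus $\mu:=\sup\{\lambda<t\mid u(\lambda)\le1\}$ is at least $\mathbf{S}(F)$.

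Suppose $t\le\mu+1$, so that the constant $t$ is a suitable majorant. Take $\lambda<\mu$ close to $\mu$ and a small rational $\theta>0$. Take $\fq$ as in Lemma \ref{slice}(ii) with $\epsilon\ll\theta$. Then $\omega/(\fq^{1-\theta}\mathfrak{h}^\theta)$ is klt. We let $P=P_0=1$, and let $D=D_0$ be a general member of $\fq^{1-\theta}\mathfrak{h}^\theta$.

Suppose $t>\mu+1$. Then $u(\mu)=1$. Take $\lambda\in(\mu,\mu+1)$ close to $\mu$, and $\fq$ as before with $\epsilon\ll u(\lambda)-1$. Apply Lemma \ref{tie} to $\omega/\mathfrak{h}$ and $\Xi=\mathfrak{h}/\fq$. We obtain a divisor $E$ and a threshold $s$ as close as we wish to $1/u(\lambda)<1$. Since $sE^\circ(\fq)=A_X(E)$, we get $e_\lambda(E)>A_X(E)\ge S(E)$. Hence the concave function $x\mapsto t(x)$ on $I_E$ is at most $\lambda$ at $b(E)+S(E)$. Its tangent there is the required majorant.

Let $D_0$ be a general member of $\fq^s\mathfrak{h}^{1-s}$. Its weight is interior because $E(\fq)>E(\mathfrak{h})$. Choose $Y$ of degree $1$ with $a=E(Y)$ in the middle third of $I_E$. For small rational $\kappa>0$, the leading terms of $P=Y^\kappa$ and $D=D_0Y^\kappa$ form the required datum, with $P_0=1$.
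\end{proof}

The next lemma controls the complexity of the flag. Its point is that sections which factor through a variety of smaller dimension cannot grow like $m^n$ for long.

\begin{Lem}\label{window}
For any datum, $R^\nu_{m'}$ is generically finite for $m'=(20n^2)^nm$.
\end{Lem}

\begin{proof}
On $\kk(Z)(z)$, the form $\omega^\nu P_0/D_0=\Theta\wedge d\log z$ is lc. Its log discrepancy vanishes only on toric valuations in $z$. Since the weight of $D_0$ is interior, for $l$ large and divisible these valuations are strictly smaller on $(R^\nu_l)^{\deg D_0/l}$ than on $D_0$. Replace a small power of $D_0$ by the same power of a general member of this linear system. We get a $\Q$-element $D_1$, not necessarily homogeneous, such that $\omega^\nu P_0/D_1$ is klt on $\kk(Z)(z)$.

Put $L=20n^2$, and let $m_0$ be a multiple of $m$. It suffices to show that the images of the maps defined by $R^\nu_{m_0}$ and $R^\nu_{Lm_0}$ cannot have the same dimension $d<n$. Suppose they do. Choose $s_0,\dots,s_d\in R^\nu_{m_0}$ with algebraically independent ratios $u_i=s_i/s_0$. On a log resolution, let $G$ be a component of a general fiber $\{u_i=c_i\}$. The functions $u_i-c_i$ define a flag of length $d$ ending in $G$, with vector $(1,\dots,1)$. We write $w_1,\dots,w_d$ for its variables.

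All ratios of elements of $R^\nu_{Lm_0}$ are algebraic over $\kk(u)$. So their leading terms are constant multiples of $s_0^Lw^x$, and exactly $H(Lm_0)$ weights $x\in\Z^d$ occur. For the same reason, $P_0|_G$ is a constant times a power of $s_0$. By Bertini's theorem, $\omega_GP_0/D_1$ is klt.

For such a weight $x$, put $y=\lfloor x/2\rfloor$ and $m_2=(L/2+n+1)m_0$. Consider
\[
Q=D_1\cdot(s_0^Lw^x)^{1/2}\cdot s_0^{\,\theta_0}\prod_{i=1}^d(s_0w_i)^{\theta_i},\qquad\theta_i=y_i+1-\frac{x_i}2\in\Bigl\{\frac12,1\Bigr\},
\]
where $\theta_0$ is determined by $\deg Q=m_2+1$. As $\deg P_0\le m_0$ and $d<n$, we have $\theta_0\ge1$. Thus $Q$ is a $\Q$-element, and its weight $y+(1,\dots,1)$ is interior. On $G$, the form $s_0^{m_2/m_0}\omega_G/Q$ is a constant multiple of $\omega_GP_0/D_1$. By Lemma \ref{sat}(ii), we may apply Lemma \ref{sat}(i) to $(R^\nu,\omega^\nu)$. It shows that $y$ is a weight of $R^\nu_{m_2}$. Hence
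\[
H(Lm_0)\le2^{n-1}H(m_2).
\]
By Lemma \ref{hilb}, this gives $2(L-n-1)^n\le(L+4n+2)^n$. This is false for $L=20n^2$, since the ratio of the two bases is at most $1+\frac1{2n}$.
\end{proof}

\begin{Lem}\label{thresh}
For a datum of length $r<n$, put $B=(n+2)m'/\eta$. Then $A_\Theta(E)\le B\,T(E)$ for some $E$ over $Z$.
\end{Lem}

\begin{proof}
Take homogeneous $s_0,\dots,s_n\in R^\nu_{m'}$ with algebraically independent ratios. Their Wronskian $J$ of order $q=1$ with respect to $\omega^\nu$ is nonzero. So it is the leading term of the Wronskian of lifts, and it lies in $R^\nu_{(n+1)m'-1}$. We have $\omega^\nu J/\prod s_i=\pm\bigwedge d\log(s_i/s_0)$. After a monomial change of variables, this shows that $\omega_ZJ/\prod s_i$ is a constant times $d\log u_1\wedge\dots\wedge d\log u_{n-r}$, with algebraically independent $u_i\in\kk(Z)$. This form has log discrepancy zero along any $E$ lying over a toric divisor in $u$. For such $E$,
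\[
A_\Theta(E)=E\Bigl(P\prod s_i\Bigr)-E(DJ).
\]
These two $\Q$-elements have the same weight and the same degree $\delta\le(n+2)m'$. For any rational $\eta'<\eta$, their $(\eta'/\delta)$-th powers can be moved into $\cS_a$ by a common factor, because $a$ has depth at least $\eta$. Hence $A_\Theta(E)\le\delta\,T(E)/\eta$.
\end{proof}

We come to the inductive step. The number $\gamma$ below is not bounded a priori. However, it improves the value by a multiple of $\sqrt\gamma$, while its eventual cost is logarithmic.

\begin{Prop}\label{step}
A datum of length $r<n$ with parameters $(m,\eta,\rho)$ and value $\Psi$ gives a datum on an extension $(\nu,E)$ of its flag such that, for some $\gamma\ge1$,
\[
\rho^+=\rho+\gamma+1,\quad\eta^+=\frac{\eta}{24\rho^+},\quad m^+\le m\Bigl(\frac{Cn^2\rho^+}{\eta}\Bigr)^n,\quad\Psi^+\ge\Psi+\frac{\sqrt\gamma}{500}-20 .
\]
\end{Prop}

\begin{proof}
Write $t=t(a)$ and $\beta=\beta(a)$. Choose a rational $\sigma$ between $\frac12\min\{1/\beta,B\}$ and $\min\{1/\beta,B\}$. Then $\sigma\beta\le1$ and $\kappa\le2\rho\sigma$. By Lemma \ref{slice}(i), for any $E$ and any rational $x\in\Int I_E$,
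\begin{equation}\label{any}
\text{some }Y\in\cS_a\text{ has }E(Y)=x\text{ and }F(Y)\ge t-2/\sigma .
\end{equation}
Put $A^*(E):=A_\Theta(E)-E(P)+\kappa\,b(E)$, so that $A^*\le A_\Theta$.

In each of the two cases below we first specify a rational $\gamma$, and hence $\rho^+$. Lemmas \ref{window} and \ref{fujita}, with $\epsilon=1/(8\rho^+)$, then give a multiple $m^+$ of $m'$ and a system $\fp$ spanned by monomials of level $m^+$ such that
\begin{equation}\label{pacc}
(\kappa+\gamma\sigma)E^\circ(\fp)\le\sigma T(E)/4\qquad\text{for all }E .
\end{equation}
We can take $m^+\ge m+2\rho^+B+1$ within the stated bound.

\smallskip
\emph{Case 1. $A^*(E_0)<3\sigma T(E_0)$ for some $E_0$.}
Put $\gamma=6$. By \eqref{any}, there is $\fq\in\cS_a$ with $E_0^\circ(\fq)\ge\frac23T(E_0)$ and $F(\fq)\ge t-2/\sigma$. Let $\Xi=\fp^{\kappa+\gamma\sigma}/(P\fq^{\gamma\sigma})$. The log discrepancy of $\Theta\Xi$ along $E_0$ is less than $(3+\frac14-4)\sigma T(E_0)<0$. Lemma \ref{tie} gives a threshold $s$ and a divisor $E$, and the perturbed $\fq$ has $F\ge t-3/\sigma$. We put $\kappa'=s\gamma\sigma$ and $P'=P^{1-s}\fp^{s\kappa+\kappa'}$.

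\smallskip
\emph{Case 2. $A^*(E)\ge3\sigma T(E)$ for all $E$.}
Lemma \ref{thresh} gives $3\sigma\le B$. Hence $\beta>0$ and $\sigma\ge1/(2\beta)$. For $0<h<\beta$ put
\[
u(h)=\sup_Ee_{t-h}(E)/A^*(E).
\]
This function is nonincreasing and at most $1/(3\sigma)\le\beta$. It is positive by Lemma \ref{slice}(iii). There are $h_1<h_2$ in $(0,\beta)$ such that, with $u_2=u(h_2)$,
\begin{equation}\label{h12}
u(h_1)\le4u_2,\qquad h_2-h_1\ge\sqrt{\beta u_2}/8 .
\end{equation}
To see this, start at $\beta/2$ and iterate $h\mapsto h+\sqrt{\beta u(h)}/8$. If $u$ dropped by a factor greater than $4$ at every step, the steps would have total length at most $\beta/4$. This would force $u(3\beta/4)=0$.

Choose $\gamma$ with $1.9/u_2\le\gamma\sigma\le2/u_2$. By Lemma \ref{slice}(ii), there is a system $\fq$ whose members have $F\ge t-h_2$, and which satisfies
\begin{equation}\label{qacc}
E^\circ(\fq)\le e_{t-h_2}(E)+u_2A^*(E)/10\qquad\text{for all }E,
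\end{equation}
even after a small perturbation. The form $\Theta'=\Theta\fp^\kappa/P$ is klt, since $A^*>0$. Let $\Xi=(\fp/\fq)^{\gamma\sigma}$. Along a divisor with $e_{t-h_2}\ge0.9u_2A^*$, the log discrepancy of $\Theta'\Xi$ is at most $(1+\frac1{12}-1.71)A^*<0$, by \eqref{pacc}. Lemma \ref{tie} gives $s$ and $E$, and the members of the perturbed $\fq$ have $F\ge t-h_2-1/(\gamma\sigma)$. We put $\kappa'=s\gamma\sigma$ and $P'=\fp^{\kappa+\kappa'}$.

\smallskip
\emph{The new datum.}
In both cases $\omega_ZP'/(D\fq^{\kappa'})$ is lc, and $E$ is its only divisor of log discrepancy zero. Replace $\fq$ by a general member $Q$. Replace $\fp$ by a monomial member of minimal order along $E$. The second replacement can only increase the other log discrepancies. Take $Y$ as in \eqref{any} with $E(Y)$ in the middle third of $I_E$. Let $P^+$ and $D^+$ be the leading terms along $E$ of
\[
P'Y^{\sigma/4}\qquad\text{and}\qquad DQ^{\kappa'}Y^{\sigma/4}.
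\]
Conditions (a) and (b) hold by adjunction, with $a^+=(a,x)$, where
\[
\kappa^+=\kappa+\kappa'+\sigma/4\le2\rho^+\sigma,\qquad x=E(P'Y^{\sigma/4})/\kappa^+ .
\]
Because of the factor $Y^{\sigma/4}$, the point $x$ has depth at least $1/(24\rho^+)$ in $I_E$. So $a^+$ has depth at least $\eta^+$ by (D2). Condition (c) follows from $\beta(a^+)\le\beta\le1/\sigma$ and $\sigma\le B$.

For (d), we have $P^+/D^+=(P/D)\cdot\fp^c/G$. Here $G$ is $P^sQ^{\kappa'}$ in Case 1 and $PQ^{\kappa'}$ in Case 2, and $c=\deg G\le\kappa^+$. Put $P_0^+=P_0\fp^{c+1}$ and $D_0^+=D_0G\fp$. We have $E(G)-cE(\fp)=A_\Theta(E)>0$. So the normalized order of $G\fp$ along $E$ lies strictly between two points of $I_E$. Hence the normalized weights of $G\fp$ and of $D_0^+$ are interior.

\smallskip
\emph{The new value.}
In Case 1, the inequality $t(a^+)\le t$ gives $\Psi^+\ge\Psi-18-\frac12$, which suffices.

In Case 2, write $e_i=e_{t-h_i}(E)$ and $A^*=A^*(E)$. As the log discrepancy along $E$ vanishes, \eqref{qacc} gives
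\[
A^*\le\kappa'E^\circ(Q)\le\kappa'(e_2+u_2A^*/10).
\]
Since $e_2\le u_2A^*$ and $\kappa'\le2/u_2$, we obtain $\kappa'\ge0.9/u_2$ and $\kappa'e_2\ge0.8A^*$. By \eqref{h12} and \eqref{pacc}, it follows that
\[
e_1\le4u_2A^*\le10e_2,\qquad x-b(E)\le\frac{\sigma T(E)}{2\kappa'}\le\frac{A^*}{6\kappa'}\le\frac{e_2}2 .
\]
Choose $Q_1\in\cS_a$ with $F(Q_1)\ge t-h_1$ and $E^\circ(Q_1)\le11e_2$. For any $Q_0\in\cS_a$ with $E(Q_0)=x$, the element $Q_0^{24/25}Q_1^{1/25}$ has $E^\circ<e_2$, and so it has $F<t-h_2$. Therefore
\[
t(a^+)\le t-h_2-(h_2-h_1)/24 .
\]
Using \eqref{h12} and $\gamma\le4\beta/u_2$, we conclude that
\[
\Psi^+\ge\Psi+\frac{\kappa'(h_2-h_1)}{24}-2\ge\Psi+\frac{0.9}{192}\sqrt{\beta/u_2}-2\ge\Psi+\frac{\sqrt\gamma}{500}-2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Start from Lemma \ref{start} and apply Proposition \ref{step} until the flag is full. Let $G$ be the sum of the numbers $\sqrt\gamma$ that occur. The final parameters satisfy $\rho\le1+n+G^2$ and $\eta\ge\frac13(24\rho)^{-n}$. With $m'$ as in Lemma \ref{window}, the bounds of Proposition \ref{step} and \eqref{k0} give
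\begin{equation}\label{size}
\log m'\le\Lambda+Cn^3\log(2n+G),\qquad\Psi\ge\mu-1-20n+G/500 .
\end{equation}
Write $\Delta=\Delta_\nu$ and $d=\wt D/(\kappa+1)\in\Delta$, so that $\bA=(\kappa+1)d-\kappa a$. We use the norm whose unit ball is $\mathbb{B}=\Delta-\Delta$.

First, we bound the oscillation of $g$ near $a$. Let $\ell$ be the affine majorant from Lemma \ref{start}, and put $\Gamma=\mu+1-\mathbf{S}(F)\ge1$. The function $\ell-g$ is convex and nonnegative, with mean at most $\Gamma$. The points of $a+\frac\eta2\mathbb{B}$ have depth at least $\eta/2$. So $\ell-g\le\Gamma(2/\eta)^n$ there, by (D1). Hence $\ell-g$ is Lipschitz on $a+\frac\eta4\mathbb{B}$ with constant $L:=2\Gamma(2/\eta)^{n+1}$.

By Lemma \ref{window}, $m'\Delta$ contains an $n$-dimensional lattice simplex. We use it in Proposition \ref{closure}, so that $\Sigma\subset(n+1)m'\mathbb{B}$. Choose $\theta$, a rational $\epsilon$, and $\tau$ with
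\[
\theta=\frac{\eta}{8Lm'},\qquad\frac12\le\frac{(n+1)^3Lm'^2}{\theta}\,\epsilon\le1,\qquad\tau=\frac{\epsilon\theta^n}2 .
\]
Let $y$ range over $a+\theta\mathbb{B}$, and put $y'=(y-\epsilon\bA)/(1-\epsilon)$. Since $\|y-\bA\|\le\kappa+1\le2m'$, both $y'$ and $y+\epsilon\Sigma$ lie in $a+\frac\eta4\mathbb{B}$.

Let $\ell_y\ge g$ be an affine function that agrees with $g$ at $y$. Then $(\kappa+1)\ell_y(d)\ge F(D)$ and $\ell_y(a)\le g(a)+2L\theta$. Hence
\[
\ell_y(\bA)\ge\Psi-2\kappa L\theta\ge\Psi-1 .
\]
Since $y=(1-\epsilon)y'+\epsilon\bA$, we get $(1-\epsilon)g(y')\le g(y)-\epsilon(\Psi-1)$. Combined with \eqref{Wineq}, this gives
\begin{equation}\label{last}
\epsilon(\Psi-1)\le\Bigl(g(y)-\avg_{y+\epsilon\Sigma}g\Bigr)+(g^+-g)(y')+\frac\epsilon2\log\frac{c_\epsilon}{\tau}.
\end{equation}

Next, we average \eqref{last} over $y$. The second term contributes at most $2\tau\theta^{-n}=\epsilon$. For the first term, put $\bar g(v)=\avg_y(g-\ell)(y+v)$. The uniform probability measure on $a+\theta\mathbb{B}$ differs from its translate by $v$ by at most $2n\|v\|/\theta$ in $L^1$. Since the gradient of $g-\ell$ is bounded by $L$, for $v\in\epsilon\Sigma$ we get
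\[
\bar g(v)\ge\bar g(0)+d\bar g_0(v)-nL\|v\|^2/\theta .
\]
As $\Sigma$ has barycenter $0$, the first term contributes at most $nL(\epsilon(n+1)m')^2/\theta\le\epsilon$. Thus
\[
\Psi\le3+\tfrac12\log(c_\epsilon/\tau)\le Cn\log(1/\epsilon),
\]
where we used $V/n!\le e^{n+1}$ and $\epsilon\le\theta$.

Finally, $\log(1/\epsilon)\le C(\Lambda+n^3\log(2n+G)+\log\Gamma)$ by our choices. Together with \eqref{size} and $\mu=\mathbf{S}(F)+\Gamma-1$, this yields
\[
\mathbf{S}(F)\le Cn\Lambda+\bigl(Cn^4\log(2n+G)-G/500\bigr)+\bigl(Cn\log\Gamma-\Gamma\bigr).
\]
For all $G\ge0$ and $\Gamma\ge1$, each bracket is at most an absolute constant times $n^4\log2n$. Since $\mathcal{D}(\X,\phi)\le\mathbf{S}(F)$, the theorem is proved.
\end{proof}

\end{document}
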